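\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\AA{{\mathbb A}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
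\newtheorem{notation}[lemma]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Affine pavings for moduli of rank two sheaves on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any polarized smooth projective toric surface, we prove that the moduli space of stable sheaves of rank two is paved by affine spaces whenever semistability implies stability. The same holds on every rational surface for an open cone of polarizations, under the usual parity condition, and for the Hilbert schemes of points of every rational surface. The cells are obtained from $\CC^*$ actions on isotrivial degenerations.
\end{abstract}

\maketitle

\section{Introduction}

A smooth projective variety on which a torus acts with finitely many fixed points is paved by affine spaces, by the theorem of A.~Bia{\l}ynicki-Birula (\cite{bb1}, \cite{bb2}). G.~Ellingsrud and S.~A.~Str{\o}mme applied this in \cite{es1} to the Hilbert scheme of points in the plane, that is, to sheaves of rank one. The fixed points are also isolated for framed sheaves of any rank (see \cite{ny}).

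For the smooth projective moduli spaces of stable sheaves of higher rank on $\PP^2$, the standard consequences of a paving are known. Their Chow groups are free and agree with their cohomology (\cite{es2}), and E.~Markman found integral generators for the cohomology on rational Poisson surfaces (\cite{markman}). In rank two, A.~Klyachko computed Euler characteristics by localization (\cite{kl1}), and K.~Yoshioka computed the Betti numbers (\cite{yoshioka}). One is thus led to ask whether these spaces are paved by affine spaces. The parallel question for moduli of quiver representations was raised by M.~Reineke (\cite{reineke}).

The torus action alone does not answer this question, because its fixed points are in general no longer isolated. The fixed components were described by Klyachko and by M.~Kool (\cite{kool}) as GIT quotients of spaces of linear configurations, and they need not carry any further torus action. A general rational surface has no torus action to begin with. To our knowledge the question has remained open already for rank two on $\PP^2$. In this paper we settle the rank two case on all toric surfaces.

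We work over $\CC$. For an ample divisor $H$ on a smooth projective surface $S$, let $M_H(S;c_1,c_2)$ denote the moduli space of Gieseker semistable torsion free sheaves of rank two with Chern classes $c_1,c_2$. Let $\chi$ denote their Euler characteristic.

\begin{theorem}\label{main}
Let $S$ be a smooth projective toric surface and let $H$ be any ample divisor. If all semistable sheaves of rank two with Chern classes $c_1,c_2$ are stable, then $M_H(S;c_1,c_2)$ is paved by affine spaces.
\end{theorem}

The hypothesis holds when $c_1\cdot H$ or $\chi$ is odd, since then half of the Hilbert polynomial is not the Hilbert polynomial of a rank one sheaf. On $\PP^2$ this covers $c_1=-1$ with any $c_2$, and $c_1=0$ with $c_2$ odd.

\begin{theorem}\label{rational}
Let $S$ be any smooth projective rational surface.
\begin{itemize}
\item[a)] The Hilbert scheme $S^{[n]}$ is paved by affine spaces for every $n$.
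\item[b)] There is a nonempty open subcone $\mathcal C$ of the ample cone of $S$ such that $M_H(S;c_1,c_2)$ is paved by affine spaces whenever $H\in\mathcal C$ and $c_1\cdot H$ or $\chi$ is odd.
\end{itemize}
\end{theorem}

We do not settle the question in rank three or more, nor for all polarizations of a non-toric surface.

Our method is to place a variety $X$ as the general fibre of a smooth family over $\AA^1$, on whose total space $\CC^*$ acts with weight one on the base. The coordinate of $\AA^1$ is then a linear function on each attracting set, so the attracting sets cut out affine bundles in $X$. We apply this to two families:
\begin{itemize}
\item[(1)] a degeneration of the moduli space of weighted points on $\PP^1$, induced by the degeneration of $\PP^1\times\PP^1$ to the Hirzebruch surface $\mathbb F_2$;
\item[(2)] a degeneration of a rational surface to a toric one.
\end{itemize}
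The action on the special fibre of the first family is an algebraic form of a bending flow on a polygon space (\cite{kl2}, \cite{km}). Such flows have long been used to study the topology of polygon spaces (see also \cite{hk}), and they were related to toric degenerations by P.~Foth and Y.~Hu in \cite{fh}. Those degenerations are singular in general. We degenerate only two sides of unequal lengths at a time, which keeps the family smooth.

Section 2 contains the paving criterion. In section 3 we apply it to weighted points on the line. In section 4 we describe the torus fixed locus in the moduli space of sheaves and prove Theorem \ref{main}. The last section treats general rational surfaces.

\section{Pavings from isotrivial degenerations}

\begin{definition}
A variety $X$ is \emph{paved} (by affine spaces) if it has a filtration by closed subsets $\emptyset=X_0\subset X_1\subset\dots\subset X_r=X$ such that each $X_i\setminus X_{i-1}$ is isomorphic to an affine space. These differences are the \emph{cells}.
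\end{definition}

We allow $X$ to be empty or disconnected. A union of connected components of a paved variety is paved. If $X$ has a filtration by closed subsets whose successive differences are paved, then $X$ is paved.

Let $Y$ be a smooth quasi-projective variety with a $\CC^*$ action. Assume that the fixed locus is projective and that $\lim_{t\to0}t\cdot y$ exists for all $y\in Y$. For a component $F$ of the fixed locus, let
$$F^+=\{y\in Y;\ \lim_{t\to0}t\cdot y\in F\}.$$
Recall the following

\begin{theorem}[\cite{bb1}, \cite{bb2}]\label{BB}
Each $F$ is smooth and each $F^+$ is locally closed. Locally in the Zariski topology of $F$, the limit map $F^+\to F$ is equivariantly a product. Its fibre at $x$ is isomorphic to the positive weight part of $T_xY$, which is also the tangent space of this fibre at $x$. The sets $F^+$ are the successive differences of a filtration of $Y$ by closed subsets.
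\end{theorem}

This is usually stated for $Y$ projective. The form above follows by applying it to a smooth projective equivariant completion of $Y$.

\begin{lemma}\label{cells}
Let $C\subset F$ be a locally closed subvariety isomorphic to an affine space, and let $C^+$ be its preimage in $F^+$.
\begin{itemize}
\item[a)] $C^+$ is an affine space.
\item[b)] Let $\pi:Y\to\AA^1$ be a smooth morphism such that $\pi(t\cdot y)=t\pi(y)$. Then $C^+\cap\pi^{-1}(1)$ is an affine space.
\end{itemize}
\end{lemma}

\begin{proof}
a) The variety $C^+$ is affine. Its coordinate ring is graded as $R=\bigoplus_{k\ge0}R_k$, where $f\in R_k$ if $f(t\cdot y)=t^kf(y)$, and $R_0=\cO(C)$. Let $J=\bigoplus_{k>0}R_k$. By Theorem \ref{BB}, each graded piece of $J/J^2$ is a finitely generated projective $R_0$-module. It is therefore free, by the Quillen--Suslin theorem.

Lift a homogeneous basis of $J/J^2$ to homogeneous elements $y_1,\dots,y_r$ of $J$. The map $R_0[y_1,\dots,y_r]\to R$ from the polynomial ring is surjective, by induction on the degree. Both rings are domains of dimension $\dim C+r$, so it is an isomorphism.

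b) The restriction of $\pi$ belongs to $R_1$, which is also the degree one piece of $J/J^2$. At a point $x\in C$, the differential $d\pi_x$ is nonzero, and by equivariance it vanishes on all weight spaces of $T_xY$ except that of weight one. Hence it is nonzero on the fibre of $C^+$ over $x$.

Thus $\pi$ is a nowhere vanishing section of the vector bundle $R_1$ on $C$. The quotient $R_1/R_0\pi$ is projective, hence free. We may therefore choose $y_1=\pi$ in part (a), and $C^+\cap\pi^{-1}(1)$ is the hyperplane $y_1=1$.
\end{proof}

\begin{corollary}\label{torus}
Let a torus $T$ act on a smooth projective variety $Y$, and assume that $Y^T$ is paved. Then $Y$ is paved, and so is the fixed locus of every one parameter subgroup of $T$.
\end{corollary}

\begin{proof}
Choose a one parameter subgroup with fixed locus $Y^T$. By Lemma \ref{cells}(a), a paving of $F$ pulls back to a paving of $F^+$. Hence $Y$ is paved, by the last assertion of Theorem \ref{BB}. The fixed locus of any one parameter subgroup is a smooth projective $T$-variety with the same $T$-fixed points as $Y$, so the same argument applies to it.
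\end{proof}

\begin{proposition}\label{criterion}
Let $\pi:\cX\to\AA^1$ be a smooth projective morphism, and let $\CC^*$ act on $\cX$ so that $\pi(t\cdot x)=t\pi(x)$. If $\cX^{\CC^*}$ is paved, then $\pi^{-1}(1)$ is paved.
\end{proposition}

\begin{proof}
The fixed locus lies in $\pi^{-1}(0)$, so it is projective. All limits for $t\to0$ exist because $\pi$ is proper. By Theorem \ref{BB}, the fibre $\pi^{-1}(1)$ has a filtration by closed subsets with differences $F^+\cap\pi^{-1}(1)$. By Lemma \ref{cells}(b), a paving of $F$ pulls back to a paving of $F^+\cap\pi^{-1}(1)$.
\end{proof}

\section{Weighted points on the projective line}

\begin{notation}
Let $V$ be a two-dimensional vector space, $\PP(V)$ the space of lines in $V$, and $G=\PGL(V)$. A tuple $a=(a_1,\dots,a_N)$ of positive integers is called \emph{generic} if none of the sums $\pm a_1\pm\dots\pm a_N$ is zero. For generic $a$, let $Z(a)\subset\PP(V)^N$ be the set of tuples $(p_1,\dots,p_N)$ such that
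\begin{equation}\label{stable}
\sum_{i:\,p_i=\ell}a_i<\frac12\sum_{i=1}^Na_i\qquad\mbox{for all }\ell\in\PP(V).
\end{equation}
We set $P(a)=Z(a)/G$.
\end{notation}

By \cite{mfk}, Chapter 3, $Z(a)$ is both the stable and the semistable locus for the action of $\SL(V)$ linearized on $\cO(a_1,\dots,a_N)$. A tuple in $Z(a)$ contains at least three distinct points, so $G$ acts freely. Thus $P(a)$ is either empty or a connected smooth projective variety.

\subsection{The degeneration}
Assume that $N\ge3$, that $a$ is generic and that $a_1>a_2$. We define
$$\cY=\{(\ell,[A:u],s)\in\PP(V)\times\PP(\End V\oplus\CC)\times\AA^1;\ A(V)\subset\ell,\ \tr A=su\}.$$
The trace is a nonzero linear form on $\Hom(V,\ell)$, so $\cY$ is a $\PP^1$-bundle over $\PP(V)\times\AA^1$. In particular it is smooth and projective over $\AA^1$. The group $G$ acts on $\cY$, by conjugation on $A$. This action commutes with the $\CC^*$ action
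$$t\cdot(\ell,[A:u],s)=(\ell,[tA:u],ts).$$
Let $\cL$ be the restriction of $\cO(a_1-a_2)\boxtimes\cO(a_2)$ to $\cY$. It is linearized for $\SL(V)\times\CC^*$, and it is relatively ample because $a_1>a_2>0$.

For $s\ne0$ we have $u=s^{-1}\tr A$, so $A$ has rank one. The map to $(\ell,\ker A)$ identifies the fibre $\cY_s$ equivariantly with $\PP(V)\times\PP(V)$. Its map to $\PP(\End V\oplus\CC)$ is a Segre embedding, so $\cL$ restricts to $\cO(a_1,a_2)$.

For $s=0$ the endomorphism $A$ is nilpotent, and $\cY_0$ consists of three $G$-orbits:
\begin{itemize}
\item The curve $\Sigma_-=\{A=0\}\cong\PP(V)$. Here $\cL$ has degree $a_1-a_2$.
\item The curve $\Sigma_+=\{u=0\}\cong\PP(V)$. It maps isomorphically onto the conic of nilpotent endomorphisms, so $\cL$ has degree $a_1-a_2+2a_2=a_1+a_2$ on it.
\item The open orbit $\Omega$, where $u=1$ and $A\neq0$. Its stabilizers in $G$ are isomorphic to the additive group.
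\end{itemize}
The group $\CC^*$ acts trivially on $\Sigma_\pm$. We note that both tuples
$$a^\pm=(a_1\pm a_2,a_3,\dots,a_N)$$
are generic.

Let $\cZ=\cY\times\PP(V)^{N-2}$, with the line bundle $\cL\boxtimes\cO(a_3,\dots,a_N)$, and let
$$\pi:\cP=\cZ/\!/\SL(V)\longrightarrow\AA^1$$
be the relative GIT quotient. The morphism $\pi$ is projective and $\CC^*$-equivariant. Its fibres are the quotients of the fibres of $\cZ$. In particular $\pi^{-1}(1)=P(a)$.

\begin{lemma}\label{bending}
The morphism $\pi$ is smooth. The fixed locus $\cP^{\CC^*}$ is the disjoint union of $P(a^-)$, $P(a^+)$ and a finite set.
\end{lemma}

\begin{proof}
We first show that $G$ acts freely on $\cZ^{ss}$. Let $z\in\cZ^{ss}$ be a point whose orbit is closed in $\cZ^{ss}$. Semistability is compatible with restriction to closed invariant subvarieties. So if $z$ lies over $s\ne0$, or in $\Sigma_\pm\times\PP(V)^{N-2}$, then it is a point of $Z(a)$ or of $Z(a^\pm)$, and its stabilizer is trivial. Otherwise $z$ lies over $\Omega$, and its stabilizer is a subgroup of the additive group. This stabilizer is reductive by Matsushima's criterion, so again it is trivial.

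All closed orbits in $\cZ^{ss}$ thus have dimension three. Every orbit closure contains a closed orbit, so all orbits are closed and have trivial stabilizer. By Luna's slice theorem $\cZ^{ss}\to\cP$ is a principal $G$-bundle. As $\cZ$ is smooth over $\AA^1$, so is $\cP$.

The fixed points lie in $\pi^{-1}(0)$. The quotients of $\Sigma_\pm\times\PP(V)^{N-2}$ are two disjoint closed subvarieties $P(a^\pm)$, fixed pointwise. It remains to consider the points over $\Omega$.

Fix a nonzero nilpotent $A_0$, and choose a coordinate on $\PP(V)$ in which the image of $A_0$ is $\infty$. Each remaining point is represented by $A_0$ together with a tuple $(p_3,\dots,p_N)$, unique up to a simultaneous translation. The endomorphism $tA_0$ is conjugate to $A_0$ by a dilation of ratio $t^{\pm1}$, so $\CC^*$ acts on these classes by dilating the $p_i$. The difference of two finite coordinates $p_i-p_j$ is invariant under translations and is multiplied by $t^{\pm1}$. Hence at a fixed point all the finite $p_i$ coincide. Such a class is determined by the set $\{i;\ p_i=\infty\}$, so there are finitely many.
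\end{proof}

\begin{theorem}\label{polygons}
The variety $P(a)$ is paved for every generic $a$.
\end{theorem}

\begin{proof}
We use induction on $N$. For $N\le2$ the variety is empty. For $N\ge3$, reorder the weights so that $a_1\ge a_2$. Replacing $a$ by $(2a_1+1,2a_2,\dots,2a_N)$ does not change the sign of any of the sums $\pm a_1\pm\dots\pm a_N$, so it does not change $P(a)$. We may thus assume $a_1>a_2$. By Lemma \ref{bending} and the induction hypothesis, $\cP^{\CC^*}$ is paved. Proposition \ref{criterion} now applies.
\end{proof}

\section{The fixed locus in the moduli space of sheaves}

In this section $S$ is a smooth projective toric surface, with torus $T$ and character lattice $\Lambda$. We assume the hypothesis of Theorem \ref{main} and write $M=M_H(S;c_1,c_2)$. The Hilbert polynomial of a sheaf $E$ with respect to $H$ is denoted by $h(E)$. Polynomials are compared by their values at large arguments.

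Since $-K_S$ is effective and nonzero, we have $K_S\cdot H<0$. A stable sheaf $E$ is slope semistable, hence
\begin{equation}\label{ext}
\Ext^2(E,E)=\Hom(E,E\otimes K_S)^\vee=0.
\end{equation}
Thus $M$ is smooth and projective (\cite{hl}, Chapter 4), and so is $M^T$. The following description is the rank two case of the results of \cite{kl1} and \cite{kool}. We include a proof, as we need the weights to be positive and generic.

\begin{proposition}\label{fixed}
Every component of $M^T$ is isomorphic to $P(a)$ for some generic tuple $a$.
\end{proposition}

We will use two standard facts. First, a stable sheaf whose class is fixed by $T$ admits an equivariant structure, unique up to a twist by a character (\cite{kool}, Section 4).

Second, consider equivariant torsion free sheaves $E$ whose fibre at the identity of $T$ is identified with $V$. For each two-dimensional cone $\sigma$ of the fan, with affine chart $U_\sigma$, we can write
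$$\Gamma(U_\sigma,E)=\bigoplus_{m\in\Lambda}E^\sigma(m)\otimes x^m,\qquad E^\sigma(m)\subset V,$$
where $x^m$ is the character $m$ viewed as a function. By \cite{perling}, such sheaves correspond to the collections of subspaces satisfying the following conditions:
\begin{itemize}
\item[(i)] $E^\sigma(m)\subset E^\sigma(m')$ whenever $m'-m\in\sigma^\vee$.
\item[(ii)] The module above is finitely generated, and $E^\sigma(m)=V$ for some $m$.
\item[(iii)] If $\sigma$ and $\sigma'$ meet in a ray $\tau$, and $w\in\sigma^\vee$ generates $\tau^\perp\cap\Lambda$, then for each $m$ we have $E^\sigma(m+kw)=E^{\sigma'}(m-kw)$ for $k\gg0$.
\end{itemize}
Equivariant isomorphisms are the elements of $\GL(V)$ which match the subspaces. The same description holds in rank one, with $\CC$ in place of $V$.

\begin{proof}[Proof of Proposition \ref{fixed}]
Step 1. We construct a family of sheaves over $\PP(V)^N$. Let $E$ be an equivariant sheaf representing a point of $M^T$, and let $\delta(\sigma,m)=\dim E^\sigma(m)$. We call $\delta$ its \emph{type}.

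For each $\sigma$, the sets $\{m;\ \delta(\sigma,m)\ge1\}$ and $\{m;\ \delta(\sigma,m)=2\}$ are stable under addition of $\sigma^\vee\cap\Lambda\cong\ZZ_{\geq0}^2$, and they lie in a translate of this semigroup. So they have finitely many minimal elements. Any collection of type $\delta$ satisfying (i) is generated in these degrees, and thus satisfies (ii).

For collections of type $\delta$, conditions (i) and (iii) say only that certain of the one-dimensional spaces $E^\sigma(m)$ are equal. They generate an equivalence relation on $\delta^{-1}(1)$. Each class contains one of the minimal elements above, so there are finitely many classes $D_1,\dots,D_N$.

The sheaves of type $\delta$ are therefore the sheaves $E_p$, for $p=(p_1,\dots,p_N)\in\PP(V)^N$, obtained by placing the line $p_i$ at all indices in $D_i$. They form a flat family over $\PP(V)^N$, because each weight space forms a subbundle of $V\otimes\cO$. In particular they all have Chern classes $c_1,c_2$.

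Step 2. We determine which $E_p$ are stable. For $B\subset\{1,\dots,N\}$, let $I_B$ be the rank one equivariant sheaf whose weight space is $\CC$ on $\delta^{-1}(2)\cup\bigcup_{i\in B}D_i$ and zero elsewhere. Set $I=I_\emptyset$ and $Q_i=I_{\{i\}}/I$. Each $Q_i$ is nonzero. Comparing weight spaces on each chart gives
$$I_B/I=\bigoplus_{i\in B}Q_i,\qquad E_p/(V\otimes I)=\bigoplus_{i=1}^Np_i\otimes Q_i.$$
Consequently
\begin{equation}\label{hilbert}
2h(I_B)-h(E_p)=\sum_{i\in B}h(Q_i)-\sum_{i\notin B}h(Q_i).
\end{equation}

None of the polynomials (\ref{hilbert}) is zero. Indeed, let $p_i$ be one line for $i\in B$ and a different line for $i\notin B$. Then $E_p\cong I_B\oplus I_{B^c}$, and if (\ref{hilbert}) vanished this sheaf would be semistable but not stable.

Choose $k\gg0$ and let $a_i=h(Q_i)(k)>0$. Then each signed sum of the $a_i$ has the sign of the corresponding polynomial (\ref{hilbert}). In particular $a$ is generic.

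The saturated equivariant subsheaves of rank one in $E_p$ are obtained by intersecting all weight spaces with a line $\ell\subset V$. The subsheaf given by $\ell$ is isomorphic to $I_B$ with $B=\{i;\ p_i=\ell\}$. If $E_p$ is not semistable, then its maximal destabilizing subsheaf is saturated of rank one, and it is $T$-invariant by uniqueness. So by (\ref{hilbert}), $E_p$ is semistable, or equivalently stable, exactly when $p$ satisfies (\ref{stable}). The family over $Z(a)$ defines a $G$-invariant morphism to $M^T$, and thus a morphism
$$f_\delta:P(a)\longrightarrow M^T.$$

Step 3. We show that the maps $f_\delta$ are isomorphisms onto components. Twisting by a character translates $\delta$. A nonzero translation never preserves $\delta$, because it moves the finite set of minimal elements from Step 1. Choose one type in each translation class.

By the uniqueness of equivariant structures up to a twist, the corresponding maps $f_\delta$ are injective and have disjoint images. By the existence of equivariant structures, their images cover $M^T$. These images are closed and connected, and there are countably many of them. An irreducible complex variety is not a countable union of proper closed subsets, so each component of $M^T$ is the image of one $f_\delta$. Finally, a bijective morphism onto a smooth connected complex variety is an isomorphism, by Zariski's main theorem.
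\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{fixed} and Theorem \ref{polygons}, $M^T$ is paved. Hence $M$ is paved, by Corollary \ref{torus}.
\end{proof}

\section{Degeneration of a rational surface to a toric surface}

\begin{lemma}\label{surfaces}
Let $S$ be a smooth projective rational surface. There is a smooth projective family $\cS\to\AA^1$, with a $\CC^*$ action of weight one on the base, such that
\begin{itemize}
\item[a)] the fibre $S_1$ is isomorphic to $S$;
\item[b)] the fibre $S_0$ is toric, and $\CC^*$ acts on it through its torus;
\item[c)] restriction $\Pic(\cS)\to\Pic(S_s)$ is an isomorphism for every $s$.
\end{itemize}
\end{lemma}

\begin{proof}
The surface $S$ is obtained by a sequence of $k$ point blow-ups from a toric surface $S'$, namely $\PP^2$ or a Hirzebruch surface. Only finitely many fans arise from that of $S'$ by at most $k$ blow-ups of torus fixed points. Choose a one parameter subgroup $\rho$ of the torus which is not proportional to any ray of these fans. On each of the corresponding surfaces, $\rho$ has the same fixed points as the torus.

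Start from $S'\times\AA^1$ with the action $t\cdot(x,s)=(\rho(t)x,ts)$. Suppose that a family has been constructed for the first $j<k$ blow-ups, and let $q$ be the next centre, in the fibre over $1$. By properness, the map $t\mapsto t\cdot q$ extends to an invariant section over $\AA^1$. Its value at $0$ is fixed by $\rho$, hence by the torus.

Blow up this section. The new family is smooth, projective and equivariant, and each of its fibres is the blow-up of the old fibre at the point of the section. The special fibre therefore remains toric. Property (c) is preserved, since each of the Picard groups gains the exceptional divisor as a free generator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
Let $\cS$ be as in Lemma \ref{surfaces}, and let $T$ be the torus of $S_0$.

a) The relative Hilbert scheme of $n$ points of $\cS\to\AA^1$ is smooth and projective over $\AA^1$ (\cite{fogarty}), and it inherits the $\CC^*$ action. Its fixed locus is the fixed locus of a one parameter subgroup of $T$ on $S_0^{[n]}$. The $T$-fixed points of $S_0^{[n]}$ are given by monomial ideals, so there are finitely many. We conclude by Corollary \ref{torus} and Proposition \ref{criterion}.

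b) Let $\mathcal C\subset\Pic(S)\otimes\RR$ be the cone corresponding to the ample cone of $S_0$ under Lemma \ref{surfaces}(c). Let $H\in\mathcal C$ be integral, and let $\cH$ be its extension to $\cS$. The connected group $\CC^*$ preserves the class of $\cH$. Ampleness is an open condition, and all fibres over $s\neq0$ are translates of one another. Hence $\cH$ is relatively ample, and in particular $H$ is ample. Also $K_{S_s}\cdot\cH$ is independent of $s$, so it is negative.

Let $\cM\to\AA^1$ be the relative moduli space of semistable sheaves with the Hilbert polynomial determined by $(2,c_1,c_2)$ and $H$. It is projective over $\AA^1$, and its fibres are the moduli spaces of the fibres of $\cS$ (\cite{hl}, Theorem 4.3.7). It inherits the $\CC^*$ action.

The numbers $c_1\cdot H$ and $\chi$ depend only on the Hilbert polynomial. As one of them is odd, all sheaves parametrized by $\cM$ are stable. Their deformations over $\AA^1$ are unobstructed, since (\ref{ext}) holds on every fibre. So $\cM\to\AA^1$ is smooth.

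The special fibre $\cM_0$ is a finite disjoint union of moduli spaces of the kind considered in section 4. Thus $\cM_0^T$ is paved, by Proposition \ref{fixed} and Theorem \ref{polygons}. Then $\cM^{\CC^*}$ is paved by Corollary \ref{torus}, and $\cM_1$ is paved by Proposition \ref{criterion}. The space $M_H(S;c_1,c_2)$ is a union of connected components of $\cM_1$.
\end{proof}

\begin{example}
Let $S$ be the blow-up of $\PP^2$ at $k$ distinct points, with line class $L$ and exceptional curves $E_1,\dots,E_k$. Choose an affine chart containing the points, with coordinates $(x,y)$ in which their first coordinates are distinct. We run the construction of Lemma \ref{surfaces} with $\rho(t)(x,y)=(tx,t^{k+1}y)$.

After $j$ blow-ups, the second coordinate of the next section in the standard chart is a divided difference of order $j$. It is a constant multiple of $t^{k+1-j}$, so it tends to zero. Thus $S_0$ is obtained by blowing up $k$ infinitely near points along the line $y=0$. Its invariant curves have classes
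$$L,\quad L-E_1,\quad E_1-E_2,\ \dots,\ E_{k-1}-E_k,\quad E_k,\quad L-E_1-\dots-E_k.$$
The points may be taken in any order. Hence the conclusion of Theorem \ref{rational}(b) holds for every $H=dL-\sum e_iE_i$ such that the $e_i$ are distinct and positive and $d>\sum e_i$.
\end{example}

\begin{remark}
In higher rank the fixed components include GIT quotients of products of flag varieties. Proposition \ref{criterion} and Lemma \ref{surfaces} do not depend on the rank, but we do not know an analogue of the smooth degeneration of section 3 for these quotients with arbitrary weights.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bb1} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).

\bibitem{bb2} A.~Bia{\l}ynicki-Birula, \emph{Some properties of the decompositions of algebraic varieties determined by actions of a torus}, Bull. Acad. Polon. Sci. 24 (1976).

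\bibitem{es1} G.~Ellingsrud, S.~A.~Str{\o}mme, \emph{On the homology of the Hilbert scheme of points in the plane}, Invent. Math. 87 (1987).

\bibitem{es2} G.~Ellingsrud, S.~A.~Str{\o}mme, \emph{Towards the Chow ring of the Hilbert scheme of $\PP^2$}, J. Reine Angew. Math. 441 (1993).

\bibitem{fogarty} J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. 90 (1968).

\bibitem{fh} P.~Foth, Y.~Hu, \emph{Toric degenerations of weight varieties and applications}, Travaux Math. 16 (2005).

\bibitem{hk} J.-C.~Hausmann, A.~Knutson, \emph{The cohomology ring of polygon spaces}, Ann. Inst. Fourier 48 (1998).

\bibitem{hl} D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{km} M.~Kapovich, J.~Millson, \emph{The symplectic geometry of polygons in Euclidean space}, J. Differential Geom. 44 (1996).

\bibitem{kl1} A.~Klyachko, \emph{Moduli of vector bundles and numbers of classes}, Funct. Anal. Appl. 25 (1991).

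\bibitem{kl2} A.~Klyachko, \emph{Spatial polygons and stable configurations of points in the projective line}, in: Algebraic geometry and its applications, Vieweg, 1994.

\bibitem{kool} M.~Kool, \emph{Fixed point loci of moduli spaces of sheaves on toric varieties}, Adv. Math. 227 (2011).

\bibitem{markman} E.~Markman, \emph{Integral generators for the cohomology ring of moduli spaces of sheaves over Poisson surfaces}, Adv. Math. 208 (2007).

\bibitem{mfk} D.~Mumford, J.~Fogarty, F.~Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem{ny} H.~Nakajima, K.~Yoshioka, \emph{Lectures on instanton counting}, CRM Proc. Lecture Notes 38 (2004).

\bibitem{perling} M.~Perling, \emph{Graded rings and equivariant sheaves on toric varieties}, Math. Nachr. 263/264 (2004).

\bibitem{reineke} M.~Reineke, \emph{Moduli of representations of quivers}, in: Trends in representation theory of algebras and related topics, EMS, 2008.

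\bibitem{yoshioka} K.~Yoshioka, \emph{The Betti numbers of the moduli space of stable sheaves of rank 2 on $\PP^2$}, J. Reine Angew. Math. 453 (1994).

\end{thebibliography}

\end{document}
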